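\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}

\begin{document}

\title[A Closed Formula for the Liouville Equation]
{A Closed Formula for Solutions to the Liouville Equation with Prescribed Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Hung proved that each harmonic function vanishing at the origin prescribes the
asymptotic expansion of exactly one solution to the Liouville equation with a given conical
singularity. We give a short, self-contained proof by writing this solution in closed form.
The formula also shows that the solution exists in every punctured disc where the harmonic function is defined.
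A contraction argument covers general analytic nonlinearities.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

This paper concerns isolated singularities of solutions to the Liouville equation
\begin{equation}\label{eq-Liouville}
\Delta u+e^u=0\quad\text{in }B_\rho\setminus\{0\},
\end{equation}
where $B_\rho$ is the disc of radius $\rho$ centered at the origin of $\R^2=\C$.
We write $z=re^{i\theta}$.

Chou and Wan \cite{ChouWan} showed that $e^u$ is integrable near the origin exactly when
$u=\nu_0\ln r+O(1)$ for some $\nu_0>-2$. For such solutions, Guo, Wan, and Yang \cite{GWY}
obtained an asymptotic expansion
\begin{equation}\label{eq-expansion}
u-\nu_0\ln r-a\sim\sum_{\mu}c_\mu(\theta)r^\mu
\end{equation}
to all orders, with $a$ a constant. Han and Hung \cite{HanHung} observed that the equation
determines the coefficients recursively, apart from one free spherical harmonic $X_n$ of each
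degree $n\ge1$, namely the component of $c_n$ along $\cos n\theta$ and $\sin n\theta$.
Definition \ref{def-formal} recalls the details. Their main result
\cite[Theorem 1.1]{HanHung} is that these free data can be prescribed.

\smallskip
\noindent
{\bf Theorem A.}
{\it Given $\nu_0>-2$, $a\in\R$, and a function $H=\sum_{n\ge1}r^nX_n(\theta)$ harmonic near the origin,
there is exactly one smooth solution $u$ of \eqref{eq-Liouville} near the origin such that
$u-\nu_0\ln r-a$ is $O(r^\gamma)$ for some $\gamma>0$ and has the asymptotics determined by $H$.}
\smallskip

They also proved that the series in \eqref{eq-expansion} converges near the origin.
Their proof regroups this series by multi-indices with infinitely many components,
estimates the coefficients in Sobolev norms, and constructs a majorant.
For the uniqueness, they appeal to the literature on unique continuation.

We prove Theorem A in the following explicit form. Throughout, $\tau=\nu_0+2$.

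\begin{theorem}\label{thrm-main}
Let $\nu_0>-2$, $a\in\R$, and let $H$ be harmonic in $B_\rho$ with $H(0)=0$.
Write $H=2\operatorname{Re}h$, with $h$ holomorphic and $h(0)=0$, and define $b_n$ and $g$ by
$$e^{h(z)}=\sum_{n=0}^\infty b_nz^n,\qquad g(z)=\sum_{n=0}^\infty\frac{b_n}{2n+\tau}z^n.$$
Then,
\begin{equation}\label{eq-formula}
u=\nu_0\ln r+a+H-2\ln\Big(1+\frac12e^ar^\tau|g|^2\Big)
\end{equation}
is a smooth solution of \eqref{eq-Liouville} in $B_\rho\setminus\{0\}$, and
\begin{itemize}
\item[(1)] $u-\nu_0\ln r-a=O(r^{\min\{1,\tau\}})$ as $r\to0$;
\item[(2)] $u-\nu_0\ln r-a$ has the asymptotics determined by $H$.
\end{itemize}
The series in \eqref{eq-expansion} converges absolutely and uniformly to $u-\nu_0\ln r-a$ near the origin.
Any smooth solution in a punctured disc $B_{\rho'}\setminus\{0\}$, $\rho'\le\rho$, that satisfies $(2)$ coincides there with $u$.
\end{theorem}

The idea is to treat $r^\tau$, $z$, and $\bar z$ as independent variables.
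A monomial $r^{k\tau}z^p\bar z^q$ with $k\ge1$ has angular frequency strictly less than its
degree, so it contributes nothing to the free data. Hence, if a solution is a convergent power series
in these three variables, its free data are read off by setting the first variable equal to zero.
Formula \eqref{eq-formula} is visibly such a series, and its free data are visibly $H$.
No estimate of the coefficients is needed. The uniqueness takes one application of Plancherel's theorem.

The ingredients are classical. Formula \eqref{eq-formula} is an instance of Liouville's
representation \cite{Liouville},
$$e^u=\frac{8|F'|^2}{(1+|F|^2)^2}\quad\text{with $F$ holomorphic},$$
on which \cite{ChouWan} is also based. Bryant \cite[Proposition 4]{Bryant} proved that, if $e^u$ is integrable
near the origin, one may take $F$ to be a positive power of a local holomorphic coordinate.
The resulting analytic structure of the metric at a conical point is known; see, for example, \cite{Kalvin}.
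What we add is the identification of the free data of Han and Hung: $H$ is the harmonic function
$\ln(8|F'|^2)-\nu_0\ln r-a$. The uniqueness argument is the standard method of
Carleman \cite{Carleman} with power weights; compare \cite{ABG}.
We prove everything that we use.

Han and Hung also established a version of Theorem A in which the exponential is replaced by any
analytic function \cite[Theorem 6.2]{HanHung}. Liouville's representation is then unavailable, but the same three
variables reduce the problem to a contraction; see Theorem \ref{thrm-analytic}.
The analogous problem for the Yamabe equation, solved by Han, Hung, and Wu \cite{HHW},
involves small divisors and is not considered here.

In Section \ref{sec-Formal}, we define the formal expansions and show how to recognize them.
In Section \ref{sec-Explicit}, we verify formula \eqref{eq-formula}.
In Section \ref{sec-Unique}, we prove the uniqueness, which completes the proof of Theorem \ref{thrm-main}.
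Section \ref{sec-Analytic} treats general analytic nonlinearities.

\section{Formal Expansions}\label{sec-Formal}

In this section, we describe the expansion determined by a harmonic function and give a criterion for a solution to have it.

Set $L=r^2\Delta=(r\partial_r)^2+\partial_\theta^2$. In terms of $v=u-\nu_0\ln r-a$, equation \eqref{eq-Liouville} reads
\begin{equation}\label{eq-v}
Lv=r^\tau f(v),
\end{equation}
with $f(v)=-e^{a+v}$. More generally, we allow $f$ to be any real analytic function on an open interval containing $0$,
with Taylor series $\sum_{j\ge0}f_jv^j$.
Let $\mathcal I=\{\mu_1<\mu_2<\cdots\}$ be the set of positive numbers $k\tau+n$ with integers $k,n\ge0$.
Thus, $\mu_1=\min\{1,\tau\}$ and $\mu_\ell\to\infty$.
For $n\ge1$, let $\mathscr E_n$ be the span of $\cos n\theta$ and $\sin n\theta$.

\begin{definition}\label{def-formal}
Let $H=\sum_{n\ge1}r^nX_n(\theta)$ be harmonic near the origin, with $X_n\in\mathscr E_n$.
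A series $\sum_{\mu\in\mathcal I}c_\mu(\theta)r^\mu$, with $c_\mu\in C^\infty(\mathbb S^1)$, is the
{\it formal expansion determined by $H$} if
\begin{itemize}
\item[(i)] it solves \eqref{eq-v} formally, that is, for every $\mu\in\mathcal I$,
$$c_\mu''+\mu^2c_\mu=\sum_{j\ge0}f_j\sum_{\substack{\sigma_1,\dots,\sigma_j\in\mathcal I\\ \tau+\sigma_1+\cdots+\sigma_j=\mu}}
c_{\sigma_1}\cdots c_{\sigma_j},$$
where the term $j=0$ is $f_0$ if $\mu=\tau$ and is zero otherwise;
\item[(ii)] $c_n-X_n$ is orthogonal to $\mathscr E_n$ in $L^2(\mathbb S^1)$, for every integer $n\ge1$.
\end{itemize}
A function $v$ has the {\it asymptotics determined by $H$} if, for every $\ell\ge1$,
$$v-\sum_{\mu\le\mu_\ell}c_\mu(\theta)r^\mu=O(r^{\mu_{\ell+1}})\quad\text{as }r\to0,\text{ uniformly in }\theta.$$
\end{definition}

This is the definition in \cite{HanHung}, where (i) and (ii) are written out case by case in Proposition 3.3,
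in the variable $t=-\ln r$. At most one series satisfies (i) and (ii).
Indeed, the right-hand side in (i) involves only exponents less than $\mu$. At the first exponent $\mu$ where two such
series differ, the difference $c$ of the coefficients therefore solves $c''+\mu^2c=0$ on $\mathbb S^1$.
Then $\mu$ is an integer and $c\in\mathscr E_\mu$, contradicting (ii).

We will work with power series in three variables. For $R>0$, set
$$V(s,z,\zeta)=\sum_{k,p,q\ge0}V_{kpq}s^kz^p\zeta^q,\qquad
\|V\|_R=\sum_{k,p,q\ge0}|V_{kpq}|R^{k\tau+p+q}.$$
If $V$ is holomorphic near the origin of $\C^3$, then $\|V\|_R<\infty$ for small $R$.
The substitution $(s,z,\zeta)=(r^\tau,z,\bar z)$ turns each monomial into
\begin{equation}\label{eq-monomial}
r^{k\tau}z^p\bar z^q=r^\mu e^{i(p-q)\theta},\qquad\mu=k\tau+p+q.
\end{equation}
Each application of $r\partial_r$ or $\partial_\theta$ multiplies \eqref{eq-monomial} by a number of modulus at most $\mu$,
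and $\mu^m2^{-\mu}$ is bounded in $\mu$ for each $m$. So, if $\|V\|_R<\infty$, the series $V(r^\tau,z,\bar z)$
converges absolutely and uniformly for $0<r\le R/2$ together with all its derivatives in $(t,\theta)$.

\begin{lemma}\label{lemma-recognition}
Assume that $\|V\|_R<\infty$, that $V(0,z,\bar z)=H(z)$ is harmonic with $H(0)=0$, and that
$v=V(r^\tau,z,\bar z)$ is a real solution of \eqref{eq-v} near the origin.
Then, the series for $v$, grouped by powers of $r$, is the formal expansion determined by $H$.
Moreover, $v=O(r^{\mu_1})$ and $v$ has the asymptotics determined by $H$.
\end{lemma}

\begin{proof}
Since $V_{000}=H(0)=0$, we have $v=\sum_{\mu\in\mathcal I}c_\mu(\theta)r^\mu$, where $c_\mu$ is the finite sum
$$c_\mu(\theta)=\sum_{k\tau+p+q=\mu}V_{kpq}e^{i(p-q)\theta}.$$
For small $r$, absolute convergence allows us to substitute this series into both sides of \eqref{eq-v} and
to compare powers of $r$. This gives (i). Next, let $\mu=n$ be an integer.
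The terms of $c_n$ with $k=0$ come from the part of $H$ that is homogeneous of degree $n$, so they add up to $X_n$.
The terms with $k\ge1$ have $|p-q|\le p+q<n$, so they are orthogonal to $\mathscr E_n$. This gives (ii).
Finally, for $0<r\le R$ and $\ell\ge0$,
$$\sum_{\mu\ge\mu_{\ell+1}}|c_\mu(\theta)|r^\mu\le\|V\|_R\,(r/R)^{\mu_{\ell+1}},$$
which proves the last two assertions.
\end{proof}

\section{Explicit Solutions}\label{sec-Explicit}

In this section, we check that \eqref{eq-formula} solves the equation and meets the criterion of Lemma \ref{lemma-recognition}.

\begin{proof}[Proof of Theorem \ref{thrm-main}: existence and convergence]
Since $2n+\tau\ge\tau>0$, the function $g$ is holomorphic in $B_\rho$, and hence $u$ is smooth in $B_\rho\setminus\{0\}$.
By definition, $2zg'+\tau g=e^h$. Near any point of $B_\rho\setminus\{0\}$, choose a branch of $z^{\tau/2}$ and set
$$F=\Big(\frac{e^a}2\Big)^{1/2}z^{\tau/2}g,\qquad\text{so that}\qquad
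F'=\Big(\frac{e^a}8\Big)^{1/2}z^{\tau/2-1}e^h.$$
Then, $|F|^2=\frac12e^ar^\tau|g|^2$ and $8|F'|^2=r^{\nu_0}e^{a+H}$, and \eqref{eq-formula} becomes
$$u=\ln(8|F'|^2)-2\ln(1+|F|^2).$$
The first term is harmonic. Therefore,
$$\Delta u=-8\,\partial_z\partial_{\bar z}\ln(1+F\bar F)=-\frac{8|F'|^2}{(1+|F|^2)^2}=-e^u.$$

Now, write $h^*(\zeta)=\overline{h(\bar\zeta)}$ and $g^*(\zeta)=\overline{g(\bar\zeta)}$. The function
$$V(s,z,\zeta)=h(z)+h^*(\zeta)-2\ln\Big(1+\frac12e^as\,g(z)g^*(\zeta)\Big)$$
is holomorphic near the origin of $\C^3$, and
$$V(0,z,\bar z)=H,\qquad V(r^\tau,z,\bar z)=u-\nu_0\ln r-a.$$
Lemma \ref{lemma-recognition} yields (1), (2), and the convergence of the expansion.
\end{proof}

\section{Unique Continuation}\label{sec-Unique}

In this section, we show that a solution is determined by its asymptotics.
The next lemma, with $f(v)=-e^{a+v}$, is the remaining assertion of Theorem \ref{thrm-main}.

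\begin{lemma}\label{lemma-unique}
Two smooth solutions of \eqref{eq-v} in $B_\rho\setminus\{0\}$ having the asymptotics determined by the same $H$ are equal.
\end{lemma}

\begin{proof}
Let $w$ be their difference, as a function of $t=-\ln r$ and $\theta$, so that $L=\partial_t^2+\partial_\theta^2$.
Then, $w=O(e^{-Nt})$ as $t\to\infty$, for every $N$. Fix $t_1>t_0>-\ln\rho$.
For $t\ge t_0$, both solutions take values in a compact interval on which $f$ is Lipschitz, and hence $|Lw|\le K|w|$ for some constant $K$.

Take a smooth function $\chi(t)$ equal to $0$ for $t\le t_0$ and to $1$ for $t\ge t_1$.
The function $E=L(\chi w)-\chi Lw$ is smooth and supported in $t_0\le t\le t_1$.
For $\lambda\in\{\frac12,\frac32,\frac52,\dots\}$, set $W=e^{\lambda t}\chi w$. Then,
$$\big((\partial_t-\lambda)^2+\partial_\theta^2\big)W=e^{\lambda t}\chi Lw+e^{\lambda t}E,$$
and both $W$ and the right-hand side belong to $L^2(\R\times\mathbb S^1)$.
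At the frequency $(\xi,n)\in\R\times\Z$, the symbol of the operator on the left satisfies
$$|(i\xi-\lambda)^2-n^2|=|i\xi-\lambda-n|\,|i\xi-\lambda+n|\ge|\lambda+n|\,|\lambda-n|\ge\frac\lambda2.$$
By Plancherel's theorem,
$$\frac\lambda2\|W\|_{L^2}\le K\|W\|_{L^2}+e^{\lambda t_1}\|E\|_{L^2}.$$
Thus, for $\lambda>2K$,
$$\|w\|_{L^2(\{t\ge t_1\})}\le e^{-\lambda t_1}\|W\|_{L^2}\le\frac{2\|E\|_{L^2}}{\lambda-2K}.$$
Letting $\lambda\to\infty$, we get $w=0$ for $t\ge t_1$. Since $t_1>-\ln\rho$ is arbitrary, $w\equiv0$.
\end{proof}

The proof of Theorem \ref{thrm-main}, and hence of Theorem A, is complete.

\section{Analytic Nonlinearities}\label{sec-Analytic}

In this section, we recover the more general statement \cite[Theorem 6.2]{HanHung}.
Lemmas \ref{lemma-recognition} and \ref{lemma-unique} hold for any analytic $f$, so only the series $V$ has to be found.
We obtain it by inverting $L$ monomial by monomial, in the spirit of the classical complex Goursat problem \cite{Vekua}.
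The lower bound $\tau^2$ for the divisors below is the one used in \cite{HanHung}.

\begin{theorem}\label{thrm-analytic}
Let $\tau$, $A$, and $M$ be positive constants. Let $f(v)=\sum_{j\ge0}f_jv^j$ have real coefficients with $|f_j|\le M^j$ for $j\ge1$,
and let $H=\sum_{n\ge1}r^nX_n$, with $X_n\in\mathscr E_n$ and $\|X_n\|_{L^2(\mathbb S^1)}\le A^n$.
Then, there is an $R>0$, depending only on $f_0$, $\tau$, $A$, and $M$, such that the formal expansion determined by $H$
converges absolutely and uniformly for $0<r\le R/2$, together with all its derivatives in $(t,\theta)$.
Its sum is the unique smooth solution of \eqref{eq-v} there having the asymptotics determined by $H$.
\end{theorem}

\begin{proof}
Choose $R>0$ so small that
$$\sum_{n\ge1}(AR)^n\le\frac1{4M}\qquad\text{and}\qquad\frac{R^\tau}{\tau^2}(|f_0|+1)\le\frac1{8M}.$$
The series $V$ with $\|V\|_R<\infty$ and $V_{kqp}=\overline{V_{kpq}}$ form a real Banach algebra.
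For $r\le R$, evaluation at $(r^\tau,z,\bar z)$ is a continuous homomorphism from this algebra to $\R$.
Write $X_n=2\operatorname{Re}(h_ne^{in\theta})$ and $V_0=\sum_{n\ge1}(h_nz^n+\bar h_n\zeta^n)$.
Since $2|h_n|\le\|X_n\|_{L^2}\le A^n$, we have $\|V_0\|_R\le1/(4M)$.

By \eqref{eq-monomial}, the operator $L$ multiplies $r^{k\tau}z^p\bar z^q$ by
$\mu^2-(p-q)^2=(k\tau+2p)(k\tau+2q)$. We therefore define a linear operator $T$ by
$$T(s^{k-1}z^p\zeta^q)=\frac{s^kz^p\zeta^q}{(k\tau+2p)(k\tau+2q)}\qquad\text{for }k\ge1.$$
It maps the algebra to itself, with norm at most $R^\tau/\tau^2$. On the ball $\|V\|_R\le1/(2M)$,
$$\|f(V)\|_R\le|f_0|+\sum_{j\ge1}2^{-j}=|f_0|+1,$$
and $f$ has Lipschitz constant at most $\sum_{j\ge1}jM^j(2M)^{1-j}=4M$.
Hence, $V\mapsto V_0+Tf(V)$ maps this ball to itself with Lipschitz constant at most $1/2$, and has a fixed point
$$V=V_0+Tf(V).$$
Since $Tf(V)$ is divisible by $s$, we have $V(0,z,\bar z)=H$. Applying $L$ term by term, we see that
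$v=V(r^\tau,z,\bar z)$ solves \eqref{eq-v} for $0<r\le R/2$.
The theorem follows from Lemma \ref{lemma-recognition}, the convergence noted before it, and Lemma \ref{lemma-unique}.
\end{proof}

In \cite[Theorem 6.2]{HanHung}, the convergence is stated for a finer splitting $\sum_\alpha P_\alpha(\theta)r^{\mu_\alpha}$ of the same series.
Here, $\alpha=(\alpha_0,\alpha_1,\dots)$ runs over the nonzero finitely supported sequences of nonnegative integers, and
$\mu_\alpha=\alpha_0\tau+d_\alpha$ with $d_\alpha=\sum_{n\ge1}n\alpha_n$.
The proof above gives this form too. With indeterminates $y_0,y_1,\dots$, use the monomials
$y^\alpha e^{im\theta}$, $|m|\le d_\alpha$, including $\alpha=0$, give them the weights $R^{\mu_\alpha}$, and set
$$V_0=\sum_{n\ge1}y_nX_n,\qquad
T(y^\alpha e^{im\theta})=\frac{y_0\,y^\alpha e^{im\theta}}{(\mu_\alpha+\tau)^2-m^2}.$$
The divisors are again at least $\tau^2$, so all the estimates are unchanged.
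Comparing coefficients of $y^\alpha$ in $V=V_0+Tf(V)$ gives exactly the recursion that defines the $P_\alpha$ in
\cite[Proposition 5.2]{HanHung}. Thus, $\sum_\alpha P_\alpha y^\alpha$ has finite norm, and
$\sum_\alpha P_\alpha r^{\mu_\alpha}$ converges absolutely and uniformly for $0<r\le R/2$ with all its derivatives in $(t,\theta)$, as before.

\end{document}
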